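\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}
\begin{center}
\begin{large}
{\bf Network of harmonic oscillators in rotationally invariant noncommutative phase space: spectrum to all orders and screening of noncommutativity}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A network of $N$ harmonic oscillators with arbitrary masses and couplings is studied in rotationally invariant noncommutative phase space. The additional oscillators which define the tensors of noncommutativity are kept at a finite frequency $\Omega$, and no expansion in the parameters of noncommutativity is made. We obtain two-sided bounds on the energy levels. They show that the spectra previously known to second order are exact to all orders as $\Omega\to\infty$. The splitting of the levels at order $1/\Omega$ is also found. Under the usual relations between the parameters of noncommutativity and the masses, we determine the shift of the ground state energy with a relative error controlled uniformly in $N$ and $\Omega$. It follows that the reported growth of the effect of noncommutativity with $N$ is eventually reversed at every finite $\Omega$. For the symmetric network the ratio of the frequency of the relative motion to its commutative value tends to one, instead of growing as $\sqrt N$. For untrapped particles in a uniform field the total Hamiltonian is shown to be unbounded below.
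\end{abstract}

\section{Introduction}

One of the simplest models of a quantized space is the noncommutative phase space of canonical type. In units with $\hbar=1$ it is defined by
\begin{gather}
[X_i,X_j]=i\theta_{ij},\qquad [P_i,P_j]=i\eta_{ij},\nonumber\\
[X_i,P_j]=i\Big(\delta_{ij}+\frac14\sum_k\theta_{ik}\eta_{jk}\Big).\label{alg}
\end{gather}
Constant antisymmetric matrices $\theta_{ij}$, $\eta_{ij}$ select directions in space and break the rotational symmetry \cite{Chaichian}. The symmetry can be restored by making them operators \cite{Amorim,GT14}. In the algebra of Gnatenko and Tkachuk \cite{GT17} they are built from the variables of two additional harmonic oscillators of large frequency $\Omega$. All particles share these oscillators \cite{GT18}.

Spectra in this space have been calculated by averaging the Hamiltonian over the ground state of the additional oscillators. The justification, given in \cite{GT18}, is that the first two orders of perturbation theory in the neglected terms vanish as $\Omega\to\infty$. A single oscillator was treated in this way in \cite{Shyiko}. Gnatenko \cite{G18} found, to second order in the parameters of noncommutativity, the levels of $N$ identical oscillators with equal couplings (the symmetric network), and of two and three oscillators with unequal masses. A main conclusion of \cite{G18} is that the effect of coordinate noncommutativity grows with $N$. The closed chain was later solved with the same accuracy \cite{G19}. These papers do not estimate the error of the averaging. So they leave open what happens in higher orders, and for which $N$ the formulas apply.

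In the present paper both questions are answered for the total Hamiltonian. At fixed $N$ we prove that the averaged spectrum of an arbitrary network is exact to all orders as $\Omega\to\infty$. We bound its error and find the leading correction. At fixed $\Omega$ and large $N$ the averaging fails. The particles compress the ground state of the additional oscillators, and the noncommutativity is screened. We derive a formula for the ground state energy which covers both regimes, and bounds on the frequencies of the normal modes.

The mechanism has an analogue in cavity electrodynamics, where the diamagnetic term of many electrons raises the frequency of a common photon mode \cite{Rokaj}. That model can be diagonalized exactly. Here the total Hamiltonian is quartic, and we use operator inequalities. The standard tools are the min--max principle \cite{RS}, asymptotic perturbation theory \cite{Kato}, the localization formula \cite{CFKS}, and the observation of Brattsev and Epstein that the Born--Oppenheimer energy is a lower bound \cite{Brattsev,Epstein}.

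The algebra is recalled in Section 2 and the Hamiltonian is introduced in Section 3. Section 4 treats the spectrum at large $\Omega$. The ground state energy and the frequencies for arbitrary $N$ and $\Omega$ are studied in Sections 5 and 6. In Section 7 the results are applied to the symmetric network and to the chain. Untrapped particles in a uniform field are considered in Section 8. Section 9 contains the conclusions.

\section{Noncommutative algebra with rotational symmetry}

We write ${\bf u}$, ${\bf v}$ for the dimensionless vectors denoted by $\tilde{\bf a}$, $\tilde{\bf p}^b$ in \cite{GT17,G18}, and ${\bm\pi}_u$, ${\bm\pi}_v$ for their conjugate momenta. Particle $n$ obeys (\ref{alg}) with
\begin{equation}
\theta^{(n)}_{ij}=\theta_n\sum_k\varepsilon_{ijk}u_k,\qquad
\eta^{(n)}_{ij}=\eta_n\sum_k\varepsilon_{ijk}v_k ,
\end{equation}
and variables of different particles commute. The constants $\theta_n,\eta_n>0$ do not depend on $\Omega$. In terms of ordinary canonical variables ${\bf x}^{(n)}$, ${\bf p}^{(n)}$ one has
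\begin{equation}
{\bf X}^{(n)}={\bf x}^{(n)}+\frac{\theta_n}{2}\,{\bf u}\times{\bf p}^{(n)},\qquad
{\bf P}^{(n)}={\bf p}^{(n)}-\frac{\eta_n}{2}\,{\bf v}\times{\bf x}^{(n)}.\label{rep}
\end{equation}
The opposite sign convention in ${\bf P}^{(n)}$ is obtained by the unitary map ${\bf v}\to-{\bf v}$.

Without its zero-point energy $3\Omega$, the Hamiltonian of the additional oscillators is $\Omega{\cal N}$, where
\begin{equation}
{\cal N}=\tfrac12({\bm\pi}_u^2+{\bf u}^2+{\bm\pi}_v^2+{\bf v}^2)-3
\end{equation}
has the eigenvalues $0,1,2,\dots$. In its ground state $\langle u_iu_j\rangle=\langle v_iv_j\rangle=\delta_{ij}/2$. The averages used in \cite{G18} are therefore $\langle(\theta^{(n)})^2\rangle=3\theta_n^2/2$ and $\langle(\eta^{(n)})^2\rangle=3\eta_n^2/2$.

In \cite{GT18,G18,G19} the constants are related to the masses by
\begin{equation}
\theta_n=\gamma/m_n,\qquad \eta_n=\alpha m_n,\label{mass}
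\end{equation}
with $\gamma$, $\alpha$ common to all particles. We shall indicate where (\ref{mass}) is assumed.

\section{Hamiltonian of a network of interacting oscillators}

Let $K$ be a real symmetric nonnegative $N\times N$ matrix and let ${\bf d}_n$ be constant vectors. We consider
\begin{gather}
H=H_s+\Omega{\cal N},\label{H}\\
H_s=\sum_n\frac{({\bf P}^{(n)})^2}{2m_n}
+\frac12\sum_{n,n'}K_{nn'}({\bf X}^{(n)}-{\bf d}_n)\cdot({\bf X}^{(n')}-{\bf d}_{n'})\ge0 .\label{Hs}
\end{gather}
For $K>0$ a uniform field is equivalent, up to an additive constant, to a choice of the ${\bf d}_n$. The operator $H$ is the Friedrichs extension from the Schwartz space, and operator inequalities are understood as inequalities of quadratic forms. We denote the min--max values of $H$ by $E_0\le E_1\le\dots$.

Let $\Pi$ be the projector on the kernel of ${\cal N}$. Its range is identified with the space of states of the particles. Since $\Pi({\bf u}\times{\bf p})\cdot({\bf u}\times{\bf p}')\Pi={\bf p}\cdot{\bf p}'$, the averaged Hamiltonian $\bar H=\Pi H_s\Pi$ is quadratic. Its kinetic and potential matrices are
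\begin{equation}
A_{nn'}=\frac{\delta_{nn'}}{m_n}+\frac{\theta_nK_{nn'}\theta_{n'}}{4},\qquad
B_{nn'}=K_{nn'}+\frac{\eta_n^2\delta_{nn'}}{4m_n}.
\end{equation}
Both are positive definite. If $\bar\omega_a^2$ are the eigenvalues of $AB$, the levels of $\bar H$ read
\begin{equation}
\bar E=\sum_{a=1}^N\bar\omega_a\Big(n_a+\frac32\Big)
+\frac12\sum_{n,n'}(K-KB^{-1}K)_{nn'}\,{\bf d}_n\cdot{\bf d}_{n'},\label{Ebar}
\end{equation}
where $n_a$ counts the quanta of a three-dimensional mode. We list them with multiplicity as $0<\bar E_0\le\bar E_1\le\dots$.

The Hamiltonian simplifies under the conditions
\begin{equation}
K>0,\qquad {\bf d}_n=0,\qquad \theta_n=\gamma/m_n,\qquad \eta_n=\alpha m_n .\label{cond}
\end{equation}
Then $\sqrt{m_n}\,{\bf X}^{(n)}$ and ${\bf P}^{(n)}/\sqrt{m_n}$ have the form (\ref{rep}) with the constants $\gamma$, $\alpha$ for every $n$. This form is preserved by the orthogonal transformation which diagonalizes $K_{nn'}/\sqrt{m_nm_{n'}}$. The eigenvalues $\omega_a^2$ of this matrix are the squared frequencies of the commutative network. Passing to dimensionless variables in each mode, we get
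\begin{gather}
H_s=\sum_a\omega_ah_a,\qquad h_a=\tfrac12({\bf X}_a^2+{\bf P}_a^2),\label{modes}\\
{\bf X}_a={\bf x}_a+\sigma_a{\bf u}\times{\bf p}_a,\qquad
{\bf P}_a={\bf p}_a-\tau_a{\bf v}\times{\bf x}_a,\\
\sigma_a=\frac{\gamma\omega_a}{2},\qquad \tau_a=\frac{\alpha}{2\omega_a},\qquad
\sigma=\max_a\sigma_a,\qquad \tau=\max_a\tau_a .
\end{gather}
With ${\bf s}=\sigma_a{\bf u}$, ${\bf t}=\tau_a{\bf v}$ and ${\bf L}_a={\bf x}_a\times{\bf p}_a$ one has
\begin{equation}
h_a=\tfrac12({\bf x}_a^2+{\bf p}_a^2)-({\bf s}+{\bf t})\cdot{\bf L}_a
+\tfrac12({\bf s}\times{\bf p}_a)^2+\tfrac12({\bf t}\times{\bf x}_a)^2 .\label{h}
\end{equation}
The modes still interact with each other through ${\bf u}$ and ${\bf v}$. The averaging removes this interaction and gives
\begin{gather}
\bar H=\frac12\sum_a\omega_a\big[(1+\sigma_a^2){\bf p}_a^2+(1+\tau_a^2){\bf x}_a^2\big],\label{Hbar}\\
\bar\omega_a=\omega_a\sqrt{(1+\sigma_a^2)(1+\tau_a^2)} .\label{wbar}
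\end{gather}

\section{Spectrum to all orders in the parameters of noncommutativity}

Let us compare $E_j$ with $\bar E_j$ for the general Hamiltonian (\ref{Hs}). Trial functions from the range of $\Pi$ give $E_j\le\bar E_j$. For a bound from below we introduce
\begin{equation}
V=(1-\Pi)H_s\Pi,\qquad C=\|V\bar H^{-1}\|^2 .
\end{equation}
The constant $C$ does not depend on $\Omega$. It is finite because $V$ is at most quadratic in ${\bf x}^{(n)}$, ${\bf p}^{(n)}$, and such operators are bounded relative to a positive definite oscillator Hamiltonian.

Assume $\Omega'=\Omega-\bar E_j>0$. Take a Schwartz function $\Psi=\varphi+\Psi_\perp$ such that $\varphi=\Pi\Psi$ is orthogonal to the first $j$ eigenfunctions of $\bar H$. For $\psi=\bar H^{-1}\varphi$ we have $H_s\psi=\varphi+V\psi$, so
\[
\|\varphi\|^2=\langle H_s\psi,\Psi\rangle-\langle V\psi,\Psi_\perp\rangle .
\]
Since $H_s\ge0$, the Cauchy--Schwarz inequality gives
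\[
\|\varphi\|^4\le\Big(\langle\psi,H_s\psi\rangle+\frac{\|V\psi\|^2}{\Omega'}\Big)
\Big(\langle\Psi,H_s\Psi\rangle+\Omega'\|\Psi_\perp\|^2\Big).
\]
Here $\langle\psi,H_s\psi\rangle=\langle\varphi,\bar H^{-1}\varphi\rangle$. The first factor is therefore at most $\|\varphi\|^2/e_j$, where $e_j=(1/\bar E_j+C/\Omega')^{-1}\le\bar E_j$. Using ${\cal N}\ge1-\Pi$, we find
\[
\langle\Psi,H\Psi\rangle\ge e_j\|\varphi\|^2+\bar E_j\|\Psi_\perp\|^2\ge e_j\|\Psi\|^2 .
\]
Only $j$ linear conditions were imposed on $\Psi$, so $E_j\ge e_j$. We have proved that {\it for every network (\ref{Hs}), all values of $\theta_n$, $\eta_n$, and every level with $\bar E_j<\Omega$,}
\begin{equation}
\bar E_j-\frac{C\bar E_j^2}{\Omega-\bar E_j}\le E_j\le\bar E_j .\label{main1}
\end{equation}
Thus (\ref{Ebar}) is the exact limit of the levels as $\Omega\to\infty$, multiplicities included. Since $\bar E_j\to\infty$ as $j\to\infty$, each fixed $E_j$ lies below the essential spectrum for large $\Omega$ and is an eigenvalue.

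Under the conditions (\ref{cond}) the constant can be given explicitly. By (\ref{h}), the part of $H_s$ which contains ${\bf u}$ is $-{\bf u}\cdot{\bm\Lambda}_\theta+{\bf u}\cdot Q_\theta{\bf u}$, where
\begin{equation}
{\bm\Lambda}_\theta=\sum_a\omega_a\sigma_a{\bf L}_a,\qquad
(Q_\theta)_{ij}=\frac12\sum_a\omega_a\sigma_a^2({\bf p}_a^2\delta_{ij}-p_{ai}p_{aj}).
\end{equation}
The operators ${\bm\Lambda}_\eta$, $Q_\eta$ which multiply ${\bf v}$ are obtained by replacing $\sigma_a$ with $\tau_a$ and, in $Q_\theta$, ${\bf p}_a$ with ${\bf x}_a$. In the ground state of ${\cal N}$ the covariance of $u_iu_j$ and $u_ku_l$ is $(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/4$. Hence
\begin{equation}
V^\dagger V=\tfrac12({\bm\Lambda}_\theta^2+{\bm\Lambda}_\eta^2)+\tfrac12\tr(Q_\theta^2+Q_\eta^2),\label{VV}
\end{equation}
with the trace taken over the spatial indices.

Each ${\bf L}_a$ commutes with the occupation numbers of $\bar H$, and ${\bf L}_a^2\le n_a(n_a+1)$. The triangle inequality on their joint eigenspaces gives ${\bm\Lambda}_\theta^2\le\sigma^2\bar H^2$. Next, let $\bar H_{\rm kin}$ be the kinetic part of (\ref{Hbar}). From the one-dimensional identity $p^2x^2+x^2p^2=2px^2p-2$ we obtain
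\[
\bar H_{\rm kin}^2\le\bar H^2+\frac32\sum_a\bar\omega_a^2\le\frac53\bar H^2 .
\]
In the momentum representation the eigenvalues of the matrix $Q_\theta$ lie between $0$ and $\frac12\tr Q_\theta$, and $\frac12\tr Q_\theta\le\sigma^2\bar H_{\rm kin}/(1+\sigma^2)$. Therefore
\begin{equation}
\tr Q_\theta^2\le\frac12(\tr Q_\theta)^2\le\frac{10}{3}\,\frac{\sigma^4}{(1+\sigma^2)^2}\,\bar H^2\le\frac56\sigma^2\bar H^2 .\label{Q}
\end{equation}
The same estimates hold for ${\bm\Lambda}_\eta$, $Q_\eta$ with $\tau$ in place of $\sigma$. Substitution into (\ref{VV}) shows that
\begin{equation}
C\le\sigma^2+\tau^2 .\label{C}
\end{equation}

Let us now find the leading correction, again for the general network. Fix a level $\bar E$ of multiplicity $d$. Let $w_1,\dots,w_d$ be the eigenvalues of the matrix of
\begin{equation}
W=V^\dagger{\cal N}^{-1}V
\end{equation}
in its eigenspace. For an eigenvector $\psi$ of this matrix with eigenvalue $w$ define $\chi_1$, $\psi_1$, $\chi_2$ by
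\begin{gather*}
\chi_1=-{\cal N}^{-1}V\psi,\qquad (\bar H-\bar E)\psi_1=(W-w)\psi,\\
\chi_2=-{\cal N}^{-1}(1-\Pi)(H_s-\bar E)(\chi_1+\psi_1).
\end{gather*}
The second equation has a solution in the range of $\Pi$, because its right-hand side is orthogonal to the eigenspace. All three vectors are finite combinations of oscillator eigenfunctions and do not depend on $\Omega$. For $\Psi=\psi+(\chi_1+\psi_1)/\Omega+\chi_2/\Omega^2$ direct substitution gives
\[
\|(H-\bar E+w/\Omega)\Psi\|=O(\Omega^{-2}).
\]
The $d$ vectors so constructed are orthonormal up to $O(1/\Omega)$. So the number of levels of $H$ within $O(\Omega^{-2})$ of $\bar E-w/\Omega$ is at least the multiplicity of $w$. By (\ref{main1}), exactly $d$ levels tend to $\bar E$. Consequently {\it these levels are}
\begin{equation}
E=\bar E-\frac{w_i}{\Omega}+O(\Omega^{-2}),\qquad i=1,\dots,d.\label{fine}
\end{equation}
Under the conditions (\ref{cond}), the terms of $V$ with ${\bm\Lambda}$ create one quantum of ${\cal N}$ and the terms with $Q$ create two. Hence
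\begin{equation}
W=\frac{\gamma^2}{8}\Big(\sum_a\omega_a^2{\bf L}_a\Big)^2+\frac{\alpha^2}{8}\Big(\sum_a{\bf L}_a\Big)^2+\frac14\tr(Q_\theta^2+Q_\eta^2).\label{W}
\end{equation}
By (\ref{Q}), the last term lies between $0$ and $\frac56(\sigma^4+\tau^4)\bar H^2$.

\section{Ground state energy for an arbitrary number of oscillators}

The energy $\bar E_j$ includes the zero-point energy of all modes, so (\ref{main1}) cannot be used for $N\to\infty$ at fixed $\Omega$. We now derive bounds which have no such restriction. We assume (\ref{cond}) and put
\begin{gather}
E_c=\frac32\sum_a\omega_a,\qquad
g_\theta=\frac{\gamma^2}{8}\sum_a\omega_a^3,\qquad
g_\eta=\frac{\alpha^2}{8}\sum_a\frac1{\omega_a},\\
\Omega_\theta=\sqrt{\Omega^2+2\Omega g_\theta},\qquad
\Omega_\eta=\sqrt{\Omega^2+2\Omega g_\eta}.
\end{gather}
Here $E_c$ is the commutative ground state energy. Note that $g_\theta=\frac12\sum_a\omega_a\sigma_a^2$ and $g_\eta=\frac12\sum_a\omega_a\tau_a^2$.

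The mean value of $H$ over the commutative ground state of the particles is $E_c+\Omega{\cal N}+g_\theta{\bf u}^2+g_\eta{\bf v}^2$. It describes two oscillators with frequencies $\Omega_\theta$, $\Omega_\eta$. So
\begin{equation}
E_0-E_c\le\Delta,\qquad \Delta=\tfrac32(\Omega_\theta-\Omega)+\tfrac32(\Omega_\eta-\Omega).\label{upper}
\end{equation}

For the lower bound we first estimate one mode at fixed numerical vectors ${\bf s}$, ${\bf t}$. Three-dimensional oscillators with constant noncommutativity were studied in \cite{Smailagic,Dadic}. We need a simple bound valid for all lengths and directions of the two vectors.

Let $S$, $T$ be the antisymmetric matrices of the maps ${\bf s}\times$ and ${\bf t}\times$. The six operators $Z=({\bf X}_a,{\bf P}_a)$ satisfy $[Z_\mu,Z_\nu]=i\Gamma_{\mu\nu}$. We use this matrix together with an auxiliary matrix $J$,
\[
\Gamma=\begin{pmatrix}-2S&1-ST\\-1+TS&-2T\end{pmatrix},\qquad
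J=\begin{pmatrix}-DR&R\\-R&DR\end{pmatrix},
\]
where $D=S-T$ and $R=(1-D^2)^{-1/2}$. The matrix $J$ is real and antisymmetric, and $J^2=-1$. So $1+iJ\ge0$, which implies $\sum_{\mu,\nu}Z_\mu(1+iJ)_{\mu\nu}Z_\nu\ge0$. This form of the uncertainty relation reads
\begin{equation}
h_a\ge\tfrac14\tr(J^{\sf T}\Gamma)=\tfrac12\tr R^{-1}+\tfrac12\tr(RS^{\sf T}T).\label{sos}
\end{equation}
Let ${\bf e}$ be a unit vector along ${\bf s}-{\bf t}$ (any unit vector if ${\bf s}={\bf t}$), and let $r=(1+|{\bf s}-{\bf t}|^2)^{-1/2}$. Then $R=r+(1-r){\bf e}{\bf e}^{\sf T}$ and ${\bf s}\times{\bf e}={\bf t}\times{\bf e}$. The right-hand side of (\ref{sos}) equals
\[
\frac12+\frac1r+r\,{\bf s}\cdot{\bf t}+\frac{1-r}{2}|{\bf s}\times{\bf e}|^2 .
\]
With $q=1+{\bf s}^2+{\bf t}^2$ we have $2\,{\bf s}\cdot{\bf t}=q-r^{-2}$. The two middle terms thus add up to $(r^{-1}+rq)/2\ge\sqrt q$, and the last term is nonnegative. We obtain
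\begin{equation}
h_a\ge\tfrac32+F(y_a),\qquad F(y)=\sqrt{1+y}-1,\qquad y_a=\sigma_a^2{\bf u}^2+\tau_a^2{\bf v}^2 .\label{one}
\end{equation}
The vectors ${\bf u}$, ${\bf v}$ commute with every $h_a$, so (\ref{one}) is an operator inequality on the whole space. As in \cite{Brattsev,Epstein}, it leads to a problem for the remaining variables only,
\begin{equation}
H-E_c\ge\Omega{\cal N}+\sum_a\omega_aF(y_a).\label{BO}
\end{equation}

The function $F$ is concave and $F(0)=0$. Hence $F(y+y')\ge\frac12F(2y)+\frac12F(2y')$, and $F(\lambda y)\ge\lambda F(y)$ for $0\le\lambda\le1$. It follows that $H-E_c\ge H_\theta+H_\eta$, where
\[
H_\theta=\frac\Omega2({\bm\pi}_u^2+{\bf u}^2-3)+\frac{g_\theta}{\sigma^2}(\rho-1),\qquad \rho=\sqrt{1+2\sigma^2{\bf u}^2},
\]
and $H_\eta$ is the same expression with ${\bf v}$, $g_\eta$, $\tau$.

Put $\beta=\Omega_\theta/\Omega-1$, so that $g_\theta=\Omega\beta(\beta+2)/2$. For a real vector field ${\bf b}({\bf u})$ the inequality $\|(\nabla+{\bf b})\psi\|^2\ge0$ means that ${\bm\pi}_u^2\ge{\rm div}\,{\bf b}-{\bf b}^2$. We choose ${\bf b}=(1+\beta/\rho){\bf u}$, for which
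\[
{\rm div}\,{\bf b}=3+\beta\Big(\frac2\rho+\frac1{\rho^3}\Big),\qquad
{\bf b}^2\le{\bf u}^2+\frac{2g_\theta{\bf u}^2}{\Omega\rho}.
\]
Substituting ${\bf u}^2=(\rho^2-1)/(2\sigma^2)$, we get
\[
H_\theta\ge\frac{\Omega\beta}{2}\Big(\frac2\rho+\frac1{\rho^3}\Big)+\frac{g_\theta}{2\sigma^2}\frac{(\rho-1)^2}{\rho}.
\]
In terms of $z=1-1/\rho\in[0,1)$ one has $2/\rho+1/\rho^3\ge3-5z$ and $(\rho-1)^2/\rho\ge z^2$. Minimization over $z$ gives
\[
H_\theta\ge\frac32\Omega\beta-\frac52\Omega\beta z+\frac{g_\theta z^2}{2\sigma^2}
\ge\frac32\Omega\beta-\frac{25}{4}\,\frac{\Omega\beta\sigma^2}{\beta+2}.
\]
The operator $H_\eta$ is estimated in the same way. Together with (\ref{upper}) this proves that {\it for every network satisfying (\ref{cond}) and for all $N$, $\Omega$, $\gamma$, $\alpha$,}
\begin{equation}
\Delta-\frac{25}{4}\big[\epsilon_\theta(\Omega_\theta-\Omega)+\epsilon_\eta(\Omega_\eta-\Omega)\big]\le E_0-E_c\le\Delta,\label{main2}
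\end{equation}
{\it where}
\begin{equation}
\epsilon_\theta=\frac{\sigma^2\Omega}{\Omega+\Omega_\theta}\le\frac{\sigma^2}{2},\qquad
\epsilon_\eta=\frac{\tau^2\Omega}{\Omega+\Omega_\eta}\le\frac{\tau^2}{2}.
\end{equation}
The two bounds differ by at most $\frac{25}{12}\max(\sigma^2,\tau^2)\,\Delta$, whatever $N$ and $\Omega$ are. Their difference is also at most $\frac{25}{4}\Omega(\sigma^2+\tau^2)$.

To second order, the averaged Hamiltonian gives the shift $\frac32(g_\theta+g_\eta)$. For comparison,
\begin{equation}
\Delta=\frac{3g_\theta}{1+\sqrt{1+2g_\theta/\Omega}}+\frac{3g_\eta}{1+\sqrt{1+2g_\eta/\Omega}} .\label{cross}
\end{equation}
So, for small $\sigma$ and $\tau$, the averaged result is correct when $g_\theta,g_\eta\ll\Omega$. The quantities $g_\theta$, $g_\eta$ are sums over all modes. Once they exceed $\Omega$, the shift grows only as their square root.

A uniform field is easily included. A constant shift of ${\bf X}_a$ does not change $\Gamma$, so the lower bound in (\ref{main2}) also holds for ${\bf d}_n\ne0$. Take as a trial function the displaced commutative ground state multiplied by isotropic Gaussians in ${\bf u}$ and ${\bf v}$. It gives the upper bound (\ref{upper}) with the replacement
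\begin{equation}
g_\eta\to g_\eta+\frac{\alpha^2}{12}\sum_nm_n{\bf d}_n^2 .\label{field}
\end{equation}

\section{Influence of noncommutativity on the frequencies of the normal modes}

We keep the conditions (\ref{cond}) and take $N\ge2$. The reflection $({\bf x}_a,{\bf p}_a)\to(-{\bf x}_a,-{\bf p}_a)$ of a single mode commutes with $H$. Let $E_a^+$, $E_a^-$ be the lowest even and odd levels. We define the frequency of the mode in the full problem as
\begin{equation}
\nu_a=E_a^--E_a^+ .
\end{equation}
For the commutative network this definition gives $\omega_a$, and for $\bar H$ it gives $\bar\omega_a$. The error in (\ref{main2}) can exceed $\omega_a$. We therefore compare both levels with the exact ground state energy of the system without mode $a$, which cancels in the difference.

Let us first check that such a ground state exists. Put ${\bf n}={\bf x}_b/\sqrt{1+{\bf x}_b^2}$ for any mode $b$. The components of ${\bf n}\times{\bf P}_b$ are symmetric operators, and
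\[
i\sum_j[\pi_{vj},({\bf n}\times{\bf P}_b)_j]=-2\tau_b\,{\bf n}\cdot{\bf x}_b .
\]
This identity and its analogue for ${\bf X}_b$ and ${\bm\pi}_u$ give, for a normalized $\Psi$,
\begin{gather*}
\tau_b\big\langle{\bf x}_b^2(1+{\bf x}_b^2)^{-1/2}\big\rangle\le\|{\bm\pi}_v\Psi\|\,\|{\bf P}_b\Psi\|,\\
\sigma_b\big\langle{\bf p}_b^2(1+{\bf p}_b^2)^{-1/2}\big\rangle\le\|{\bm\pi}_u\Psi\|\,\|{\bf X}_b\Psi\|.
\end{gather*}
So a bound on $\langle H\rangle$ bounds the mean absolute values of all coordinates and momenta. By Rellich's criterion \cite[Theorems XIII.64, XIII.65]{RS}, the spectrum is purely discrete for any number of modes and any $\Omega>0$.

Now consider
\[
H'=\Omega{\cal N}+\sum_{b\ne a}\omega_b\big(h_b-\tfrac32\big),
\]
with a normalized ground state $\Phi$ and ground state energy $e$. Removing a mode decreases $g_\theta$ and $g_\eta$, so (\ref{upper}) gives $e\le\Delta$. We introduce
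\begin{equation}
G_a=\sum_{b\ne a}\omega_b\min\Big(\frac{\omega_a^2}{\omega_b^2},\frac{\omega_b^2}{\omega_a^2}\Big),\qquad
\delta_a=\frac{\Delta}{G_a},\qquad \mu_a=\max(\sigma_a^2,\tau_a^2).
\end{equation}
Since $y_b\ge\min(\omega_a^2/\omega_b^2,\omega_b^2/\omega_a^2)\,y_a$, the bound (\ref{one}) and the concavity of $F$ give
\begin{equation}
H'\ge G_aF(y_a).\label{rest}
\end{equation}
In particular $\langle F\rangle_\Phi\le\delta_a$, where from now on $F=F(y_a)$.

We also need $\langle y_a\rangle_\Phi$. For a bounded real Lipschitz function $f({\bf u},{\bf v})$ the localization formula \cite{CFKS} reads
\[
\langle f\Phi,(H'-e)f\Phi\rangle=\frac\Omega2\langle|\nabla f|^2\rangle_\Phi .
\]
We apply it to $f=(1+y_a)^{1/4}$ cut off at a constant value, and remove the cutoff by monotone convergence. Here $f^2=1+F$ and
\[
|\nabla f|^2\le\frac{\mu_ay_a}{4(1+y_a)^{3/2}}\le\frac{\mu_aF}{2}.
\]
Using (\ref{rest}), we find $G_a\langle(1+F)F\rangle_\Phi\le e(1+\delta_a)+\Omega\mu_a\delta_a/4$. As $y_a=(1+F)F+F$, it follows that
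\begin{equation}
\langle y_a\rangle_\Phi\le Y_a,\qquad Y_a=\delta_a\Big(2+\delta_a+\frac{\Omega\mu_a}{4G_a}\Big).\label{Y}
\end{equation}
This bounds the mean square of the noncommutativity felt by mode $a$ in the presence of the other modes.

Let $E'=e+\frac32\sum_{b\ne a}\omega_b$. As trial functions we take $\Phi$ multiplied by the commutative ground state of mode $a$, or by one of its three real one-quantum states. In all of them $\langle{\bf L}_a\rangle=0$. Averaging over the three odd states and using (\ref{h}), (\ref{Y}) and $h_a\ge\frac32$, we obtain
\begin{equation}
\frac32\le\frac{E_a^+-E'}{\omega_a}\le\frac32+\frac{Y_a}{2},\qquad
\frac{E_a^--E'}{\omega_a}\le\frac52+\frac{5Y_a}{6}.\label{trial}
\end{equation}

It remains to bound $E_a^-$ from below. Any component of ${\bf L}_a$ is bounded in absolute value by the number operator $({\bf x}_a^2+{\bf p}_a^2-3)/2$, which is at least $1$ on odd functions. We use (\ref{h}) when $|{\bf s}+{\bf t}|\le1$ and (\ref{one}) otherwise. On odd functions this gives
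\[
h_a\ge\frac52-\min(1,|{\bf s}+{\bf t}|)\ge\frac52-3\sqrt{F/2}.
\]
The last step follows from $|{\bf s}+{\bf t}|^2\le2y_a$ and $\min(1,2y)\le\frac92F(y)$. The latter holds because $F$ is increasing and concave and $F(\frac12)>\frac29$.

Take a normalized odd state and write $\langle H'\rangle=e+\zeta$ with $\zeta\ge0$. By (\ref{rest}), $\langle\sqrt F\rangle\le\sqrt{\delta_a}+\sqrt{\zeta/G_a}$. Hence
\begin{align*}
\langle H\rangle-E'&\ge\zeta+\omega_a\Big(\frac52-3\sqrt{\frac{\delta_a}{2}}-3\sqrt{\frac{\zeta}{2G_a}}\Big)\\
&\ge\omega_a\Big(\frac52-3\sqrt{\frac{\delta_a}{2}}-\frac{9\omega_a}{8G_a}\Big).
\end{align*}
Combining this with (\ref{trial}), we conclude that {\it for every network satisfying (\ref{cond}), every mode, and all $N\ge2$, $\Omega$, $\gamma$, $\alpha$,}
\begin{equation}
-3\sqrt{\frac{\delta_a}{2}}-\frac{9\omega_a}{8G_a}-\frac{Y_a}{2}\le\frac{\nu_a}{\omega_a}-1\le\frac{5Y_a}{6}.\label{main3}
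\end{equation}

\section{Symmetric network and chain of oscillators}

Let us apply the results to the system of \cite{G18}. It consists of $N$ oscillators of mass $m$ and frequency $\omega>0$, with the interaction $k({\bf X}^{(n)}-{\bf X}^{(n')})^2$, $k>0$, for each pair. Here
\begin{gather*}
K_{nn'}=(m\omega^2+2kN)\delta_{nn'}-2k,\\
\omega_1=\omega,\qquad \omega_2=\dots=\omega_N=\omega_r=\sqrt{\omega^2+2kN/m}.
\end{gather*}
A field $\kappa\sum_nX_1^{(n)}$ corresponds to ${\bf d}_n=(-\kappa/m\omega^2,0,0)$ and to the additive constant $-N\kappa^2/2m\omega^2$. In the notation of \cite{G18}, formula (\ref{wbar}) becomes
\begin{equation}
\bar\omega_a^2=\Big(\omega_a^2+\frac{\langle\eta^2\rangle}{6m^2}\Big)\Big(1+\frac{m^2\omega_a^2\langle\theta^2\rangle}{6}\Big).
\end{equation}
These are the frequencies obtained there with second-order accuracy. By (\ref{main1}) they are exact in the limit $\Omega\to\infty$.

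At finite $\Omega$ the degenerate levels split. Put $\kappa=0$, and let $l_c$, $l_r$, $l$ be the quantum numbers of the angular momenta ${\bf L}_1$ of the center of mass, $\sum_{a\ge2}{\bf L}_a$ of the relative motion, and their sum. The first two terms of (\ref{W}) are diagonal in these numbers. So in (\ref{fine}) we have
\begin{align}
w={}&\frac{\alpha^2+\gamma^2\omega^2\omega_r^2}{8}\,l(l+1)\nonumber\\
&+\frac{\gamma^2kN}{4m}\big[\omega_r^2\,l_r(l_r+1)-\omega^2l_c(l_c+1)\big]+w',\label{split}
\end{align}
where $0\le w'\le\frac56(\sigma^4+\tau^4)\bar E^2$. This fine structure is of second order in the parameters of noncommutativity. It is absent from the averaged spectrum.

Now let $N\to\infty$ with all other parameters fixed. The averaged Hamiltonian predicts
\begin{equation}
\bar E_0-E_c\simeq\frac{3\gamma k}{2m}N^2,\qquad
\frac{\bar\omega_r}{\omega_r}\simeq\gamma\sqrt{\frac{kN}{2m}} ,\label{old}
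\end{equation}
while $E_c$ is of order $N^{3/2}$. For the total Hamiltonian we use
\[
g_\theta=\frac{\gamma^2}{8}\big[\omega^3+(N-1)\omega_r^3\big],\qquad g_\eta=O(N^{1/2}),\qquad \sigma^2=O(N),\qquad \tau^2=O(1).
\]
Then (\ref{main2}) gives
\begin{equation}
E_0-E_c=\frac34\gamma\sqrt\Omega\Big(\frac{2k}{m}\Big)^{3/4}N^{5/4}+O(N).\label{N54}
\end{equation}
By (\ref{field}), this remains true in a uniform field. For a relative mode at $\kappa=0$ we have $G_a\ge(N-2)\omega_r$. Hence $\delta_a=O(N^{-1/4})$, $\Omega\mu_a/G_a=O(N^{-1/2})$ and $\omega_a/G_a=O(1/N)$. From (\ref{main3}) we get
\begin{equation}
-O(N^{-1/8})\le\frac{\nu_r}{\omega_r}-1\le O(N^{-1/4}).\label{nur}
\end{equation}
According to (\ref{old}), the relative changes of the ground state energy and of the frequency $\omega_r$ grow as $\sqrt N$. Formulas (\ref{N54}) and (\ref{nur}) show that at any finite $\Omega$ both tend to zero. The limits $\Omega\to\infty$ and $N\to\infty$ do not commute.

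The screening does not depend on the growth of $\omega_r$ with $N$. Consider any sequence of networks (\ref{cond}) whose frequencies stay in a fixed interval $[\omega_-,\omega_+]$ with $\omega_->0$. An example is the chain of \cite{G19}, for which $\omega_a^2=\omega^2+(8k/m)\sin^2(\pi a/N)$. Now $g_\theta$, $g_\eta$ and $G_a$ are of order $N$, and $\sigma$, $\tau$ are bounded. From (\ref{main2}) and (\ref{main3}) we obtain, uniformly over the modes,
\begin{gather}
E_0-E_c=3\sqrt{\Omega/2}\,\big(\sqrt{g_\theta}+\sqrt{g_\eta}\big)+O(1),\label{chainE}\\
-O(N^{-1/4})\le\frac{\nu_a}{\omega_a}-1\le O(N^{-1/2}).\label{chainnu}
\end{gather}
The shift of the energy is of order $\sqrt N$ and the shifts of all frequencies vanish. The averaged Hamiltonian gives shifts of order $N$ and of order one, respectively.

\section{Particles with harmonic interaction in a uniform field}

Finally, let us remove the trap, so that $\sum_{n'}K_{nn'}=0$, and assume (\ref{mass}). Free particles correspond to $K=0$. Without a field, (\ref{main1}) and (\ref{fine}) still apply. A field $\kappa\sum_nX_1^{(n)}$ with $\kappa\ne0$ can no longer be absorbed into the ${\bf d}_n$. In the averaged Hamiltonian it only shifts a discrete spectrum by a constant \cite{G18}. The total Hamiltonian behaves differently.

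In mass-weighted variables ${\bf x}$, ${\bf p}$ of the center of mass, the corresponding part of $H_s$ is
\[
\frac12\Big({\bf p}-\frac\alpha2{\bf v}\times{\bf x}\Big)^2+{\bf f}\cdot\Big({\bf x}+\frac\gamma2{\bf u}\times{\bf p}\Big),\qquad
{\bf f}=\frac{N\kappa}{\sqrt{\sum_nm_n}}\,(1,0,0).
\]
Fix a vector ${\bf v}_0\perp{\bf f}$. For $\xi>0$ take a product of Gaussian wave packets in ${\bf x}$, ${\bf u}$, ${\bf v}$ with
\[
\langle{\bf x}\rangle=-\xi\frac{\bf f}{|{\bf f}|},\qquad
\langle{\bf p}\rangle=\frac\alpha2{\bf v}_0\times\langle{\bf x}\rangle,\qquad
\langle{\bf v}\rangle=-\langle{\bf u}\rangle={\bf v}_0 .
\]
The packets in ${\bf u}$ and ${\bf v}$ are real. The widths in ${\bf x}$ and ${\bf u}$ are fixed, and each component of ${\bf v}$ has variance $1/\xi$ in fixed units. The other modes are put in a fixed Schwartz state, so their energy stays bounded as $\xi\to\infty$.

The kinetic energy of the center of mass is $\alpha^2\xi/4+O(1)$, and $\langle\Omega{\cal N}\rangle=3\Omega\xi/8+O(1)$. Since $\langle{\bf u}\rangle\times\langle{\bf p}\rangle=\frac\alpha2{\bf v}_0^2\langle{\bf x}\rangle$, we get
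\begin{equation}
\langle H\rangle=\xi\Big[\frac{\alpha^2}{4}+\frac{3\Omega}{8}-|{\bf f}|\Big(1+\frac{\gamma\alpha}{4}{\bf v}_0^2\Big)\Big]+O(1).\label{unb}
\end{equation}
The bracket is negative for large $|{\bf v}_0|$. Thus {\it for every $\kappa\ne0$ and every finite $\Omega$ the total Hamiltonian of the untrapped system is unbounded below.} The lowest level found for it by averaging is not a ground state of the total Hamiltonian.

\section{Conclusions}

We have studied a network of oscillators in rotationally invariant noncommutative phase space, taking the dynamics of the additional oscillators into account. For arbitrary masses, couplings and parameters of noncommutativity, the levels obey the bounds (\ref{main1}) and the expansion (\ref{fine}). For trapped systems this extends the results of \cite{G18,G19} from second order to all orders and supplies their error. It also reveals a fine structure determined by the angular momenta (\ref{split}).

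Under the conditions (\ref{cond}) we have obtained bounds on the ground state energy (\ref{main2}) and on the frequencies (\ref{main3}) at any $N$ and $\Omega$. The passage from the averaged regime to the screened one is described by (\ref{cross}). It takes place when $g_\theta$ or $g_\eta$ becomes comparable with $\Omega$, which requires very large $N$ if the noncommutativity is weak and $\Omega$ is large. In the limit $N\to\infty$ the relative effect of noncommutativity vanishes, as shown by (\ref{N54}), (\ref{nur}) for the symmetric network and by (\ref{chainE}), (\ref{chainnu}) for the chain. Without a trap, any nonzero uniform field makes the total Hamiltonian unbounded below (\ref{unb}).

The leading terms in (\ref{N54}) and (\ref{chainE}) are exact, including their coefficients. We do not claim that the exponents in the frequency bounds (\ref{nur}) and (\ref{chainnu}) are optimal. For the center-of-mass mode of the symmetric network $\delta_a$ does not tend to zero, so (\ref{main3}) leaves the large-$N$ limit of that one frequency undetermined.

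\begin{thebibliography}{99}
\bibitem{Chaichian} M. Chaichian, M. M. Sheikh-Jabbari, A. Tureanu, {\it Phys. Rev. Lett.} {\bf 86}, 2716 (2001).
\bibitem{Amorim} R. Amorim, {\it Phys. Rev. Lett.} {\bf 101}, 081602 (2008).
\bibitem{GT14} Kh. P. Gnatenko, V. M. Tkachuk, {\it Phys. Lett. A} {\bf 378}, 3509 (2014).
\bibitem{GT17} Kh. P. Gnatenko, V. M. Tkachuk, {\it Int. J. Mod. Phys. A} {\bf 32}, 1750161 (2017).
\bibitem{GT18} Kh. P. Gnatenko, V. M. Tkachuk, {\it Int. J. Mod. Phys. A} {\bf 33}, 1850037 (2018), arXiv:1711.04527.
\bibitem{Shyiko} Kh. P. Gnatenko, O. V. Shyiko, {\it Mod. Phys. Lett. A} {\bf 33}, 1850091 (2018), arXiv:1804.11110.
\bibitem{G18} Kh. P. Gnatenko, {\it System of interacting harmonic oscillators in rotationally invariant noncommutative phase space}, arXiv:1808.08515.
\bibitem{G19} Kh. P. Gnatenko, {\it Ukr. J. Phys.} {\bf 64}, 131 (2019), arXiv:1811.01218.
\bibitem{Rokaj} V. Rokaj, M. Ruggenthaler, F. G. Eich, A. Rubio, {\it The free electron gas in cavity quantum electrodynamics}, arXiv:2006.09236.
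\bibitem{RS} M. Reed, B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators} (Academic Press, New York, 1978).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chapter VIII.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, {\it Schr\"odinger Operators} (Springer, Berlin, 1987), Chapter 3.
\bibitem{Brattsev} V. F. Brattsev, {\it Dokl. Akad. Nauk SSSR} {\bf 160}, 570 (1965).
\bibitem{Epstein} S. T. Epstein, {\it J. Chem. Phys.} {\bf 44}, 836 (1966).
\bibitem{Smailagic} A. Smailagic, E. Spallucci, {\it Noncommutative 3D harmonic oscillator}, arXiv:hep-th/0205242.
\bibitem{Dadic} I. Dadic, L. Jonke, S. Meljanac, {\it Acta Phys. Slov.} {\bf 55}, 149 (2005), arXiv:hep-th/0301066.
\end{thebibliography}
\end{document}
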